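# Exact inference and sharp limits for the quadratic assignment procedure under arbitrary network dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadratic assignment procedure (QAP) tests for no association however the links of a network depend on each other. We extend this guarantee to regression coefficients and determine when the resulting inference is informative. In our model, dyadic covariates exponentially tilt an arbitrary exchangeable law. It contains every exponential random graph model whose structural terms ignore the labels, and these terms need not be specified. We show that (a) a local version of QAP gives finite-sample valid confidence regions under any dependence and any collinearity, and (b) in sparse networks it gives a root-$n$ asymptotically normal estimator without any weak dependence condition. We then find the limits of all methods. (c) For a homophily coefficient in $[0,M]$ and degrees at most $d$, the minimax rate is $n^{-1/2}e^{2Md/3}$ up to logarithms, so estimation breaks down at $d=3\log n/(4M)$. (d) At a stochastic block model with Chernoff–Hellinger divergence $\gamma$, the shortest valid interval has length $n^{-(1-\gamma)/2+o(1)}$. The coefficient thus stops being estimable exactly where the classes become recoverable from the network. The local QAP attains both rates in polynomial time.

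## 1. Introduction to QAP under network dependence

QAP tests whether a network is associated with a dyadic covariate by relabeling the units (Mantel, 1967; Hubert and Schultz, 1976). Friends of friends may become friends, and popular units may attract further links, yet the test keeps its level. Applications usually involve several correlated covariates and ask how large each effect is. The multiple regression QAP (MRQAP) was designed to bring the same robustness to that question (Krackhardt, 1988; Dekker et al., 2007).

Shi and Ding (2024) gave MRQAP an asymptotic theory for dyads generated by independent unit-level features. Their test of a partial coefficient is exact when the covariate of interest is independent of the errors and of the other covariates. They left nonlinear regression open, and Dekker and Krause (2026) studied the Poisson case algebraically and by simulation. Guo et al. (2026) obtained finite-sample tests in linear dyadic regression. Another literature describes the dependence explicitly, through exponential random graph models (ERGMs; Frank and Strauss, 1986; Mele, 2017). Its convergence rates and limit theorems use specified structural terms and conditions that control the dependence (Stewart and Schweinberger, 2020; Deb, 2025). In a different model of strategic link formation, Gao and Li (2026) built conservative finite-sample confidence sets from specified network statistics. Dano et al. (2026) removed dyad-level heterogeneity by conditioning, using several waves of one network.

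Three questions remain. First, can one network yield valid inference on a partial coefficient when the structural terms are unspecified? Second, is such inference informative under strong dependence? Third, how dense can the network be before every method fails?

We answer these questions for the exponential tilt of an arbitrary exchangeable law. First, we define a local QAP that is valid in finite samples (Theorem 3.1). Second, we prove that its information dominates the covariance of the ordinary QAP, up to a factor that does not depend on the structural terms (Theorem 3.2). This gives root-$n$ inference in sparse networks (Theorem 3.3). Third, for categorical covariates we derive matching upper and lower bounds, both in the worst case and at stochastic block models (Theorems 4.1 and 4.3). The second lower bound comes from a general inequality: the information about a coefficient is bounded by the error of predicting its covariate from the unlabeled network (Theorem 4.2).

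The method builds on known ideas. Butts (2007) proposed the conditional law (2.2) below, together with a pseudo-likelihood estimator, but to our knowledge it has had no sampling theory. Conditioning away an unknown base measure goes back to Kalbfleisch (1978) and Liang and Qin (2000), and conditioning on non-adjacent sites to Besag (1974). The closest theoretical results concern one-sample estimation in Ising models (Chatterjee, 2007; Bhattacharya and Mukherjee, 2018; Dagan et al., 2021) and in exponential families on permutations (Mukherjee, 2016). Our contributions are the information bound and the sharp rates.

Section 2 states the model, Section 3 analyzes the local QAP, Section 4 derives the limits of inference, and Section 5 discusses the scope. Proofs are in the supplementary material.

**Notation.** For a permutation $\sigma$ of the units, $A_\sigma=(a_{\sigma(i)\sigma(j)})$. The *orbit* of $A$ is the set of all $A_\sigma$, that is, the unlabeled network. Units $i$ and $j$ are *linked* if $a_{ij}\ne0$, and the *degree* of a unit is its number of links. We write $\|\cdot\|$ for the Euclidean or operator norm, $\succeq$ for the positive semidefinite order, and $\operatorname{expit}(x)=1/(1+e^{-x})$. The constants $c$ and $C$ may change between lines.

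## 2. Basic setting and model

We observe one symmetric $n\times n$ matrix $A=(a_{ij})$ with zero diagonal and entries in $[0,1]$. The covariates $b_{ij}=b_{ji}\in\mathbb R^p$ are fixed and scaled so that $\|b_{ij}\|\le1$, with $b_{ii}=0$. The Mantel statistic is
$$T(A)=\sum_{i<j}a_{ij}b_{ij}.$$

**Assumption 2.1.** For some $\theta\in\mathbb R^p$ and some probability measure $h$ that is invariant under every relabeling $a\mapsto a_\sigma$, the network has law
$$\mathbb P_{\theta,h}(da)\propto \exp\{\theta^\top T(a)\}\,h(da).\tag{2.1}$$

The measure $h$ is unknown, may change with $n$, and need not extend to an infinite array. It absorbs the intercept. The hypothesis $\theta=0$ is the exchangeability null of the ordinary QAP.

**Example 2.1 (ERGMs).** For binary links, let $h(a)\propto e^{H(a)}$, where $H$ is any function of the unlabeled graph. It may involve triangles, shared partners, degrees or path lengths, with coefficients of any size. Then $\theta^\top b_{ij}$ is the contribution of the covariates to the log odds of link $ij$ given all other links.

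**Example 2.2 (Logistic regression).** If $H(a)=\nu\sum_{i<j}a_{ij}$, the links are independent with probabilities $\operatorname{expit}(\nu+\theta^\top b_{ij})$. With categorical covariates this is a stochastic block model.

The next proposition ties the model to QAP. It is an instance of the argument of Lehmann and Stein (1949).

**Proposition 2.1.** Under Assumption 2.1:

1. Given the orbit $\mathcal O$ of $A$,
$$\mathbb P(A=a\mid\mathcal O)\propto \exp\{\theta^\top T(a)\},\qquad a\in\mathcal O.\tag{2.2}$$
2. For every $\theta'$ there is an $h'$ such that $\mathcal O$ has the same law under $\mathbb P_{\theta',h'}$ as under $\mathbb P_{\theta,h}$.
3. For $p=1$, the one-sided QAP based on $T$, randomized at its critical value, is uniformly most powerful for $\theta\le0$ against $\theta>0$ among all tests that are valid for every $h$.

So all information about $\theta$ is in (2.2). This law is difficult to use directly. It includes the Ising model with fixed magnetization, whose normalizing constant is hard to approximate (Carlson et al., 2022).

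## 3. Theory for the local QAP

### 3.1 The procedure and its finite-sample validity

We permute only within blocks of units that have no links to each other's blocks.

**Definition 3.1 (Local QAP).**

1. Choose disjoint blocks of units by one of two rules.
   - *Pairs rule.* Fix an integer $d\ge1$, and let $L$ be the set of units of degree at most $d$. Visit the pairs in $L$ in uniformly random order. Keep a pair as a block unless one of its units equals, or is linked to, a unit of a pair already kept.
   - *Pooled rule*, for $p=1$. Give the units independent uniform marks. The single block consists of the units whose marks are smaller than those of all their neighbors.
2. Let $\Gamma$ be the group of permutations within blocks. For a candidate value $t$, let $\mathbb P^\sigma_t$ give $\sigma\in\Gamma$ probability proportional to $\exp\{t^\top T(A_\sigma)\}$.
3. For the pairs rule, with $W_t$ as in (3.2) below, report
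$$\mathcal C=\{t:\mathbb P_t^\sigma(W_t(A_\sigma)\ge W_t(A))>\alpha\}.$$
For the pooled rule, report the interval $\mathcal I$ of all $t$ for which both $\mathbb P_t^\sigma(T(A_\sigma)\ge T(A))$ and $\mathbb P_t^\sigma(T(A_\sigma)\le T(A))$ exceed $\alpha/2$.

For the $k$th pair $\{i,j\}$, swapping the two units lowers $T$ by
$$\Delta_k=\sum_{l\ne i,j}(a_{il}-a_{jl})(b_{il}-b_{jl}),\qquad \|\Delta_k\|\le4d.\tag{3.1}$$
This swap reverses the sign of $\Delta_k$ and leaves the other pairs' values unchanged. The conditional log-likelihood is therefore $\sum_k\log\operatorname{expit}(t^\top\Delta_k)$, a logistic regression without intercept. Let $\hat\theta$ be its maximizer. Its score, information and score statistic are
$$S(t)=\sum_k\Delta_k\operatorname{expit}(-t^\top\Delta_k),\qquad J(t)=\sum_k\Delta_k\Delta_k^\top\operatorname{expit}(t^\top\Delta_k)\operatorname{expit}(-t^\top\Delta_k),$$
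$$W_t=S(t)^\top J(t)^{+}S(t),\tag{3.2}$$
where $+$ denotes the pseudo-inverse.

**Theorem 3.1 (Finite-sample validity).** Under Assumption 2.1, for all $n$, $h$, $\theta$ and covariates,
$$\mathbb P(\theta\in\mathcal C)\ge1-\alpha,\qquad \mathbb P(\theta\in\mathcal I)\ge1-\alpha.$$
Moreover, $\mathcal C\subset\bar{\mathcal C}=\{t:W_t\le p/\alpha\}$.

Projecting $\mathcal C$ gives finite-sample valid intervals for the partial coefficients. Sampling from $\mathbb P_t^\sigma$ under the pairs rule takes only independent sign flips, and $\bar{\mathcal C}$ needs no simulation.

### 3.2 Information and asymptotic distribution

Validity alone does not exclude a useless region, because strong dependence could make nearly all $\Delta_k$ vanish. The next theorem controls this. Let $V$ be the covariance matrix of $T(A_\sigma)$ when $\sigma$ permutes $L$ uniformly. It is observable, and it is the ordinary QAP covariance when no degree exceeds $d$.

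**Theorem 3.2 (Information of the local QAP).** Under Assumption 2.1 with $\|\theta\|\le M$, there is a constant $C$, depending only on $p$ and $M$, such that
$$\mathbb P\{J(\theta)\succeq e^{-Cd}\,V\mid V\}\ \ge\ 1-\frac{e^{Cd}}{\lambda_{\min}(V)}.$$

The bound is uniform in $h$, in $n$ and in the covariates. It also holds when (2.2) has several phases and $J(\theta)$ does not concentrate.

**Theorem 3.3 (Asymptotic distribution).** Fix $p$, $M$ and $\alpha$, and let everything else vary with $n$, subject to $\|\theta\|\le M$. There is a constant $C'=C'(p,M)$ with the following property. If $e^{-C'd}\lambda_{\min}(V)\to\infty$ in probability, then for any nonzero vectors $v=v_n$,
$$\frac{v^\top(\hat\theta-\theta)}{\{v^\top J(\hat\theta)^{-1}v\}^{1/2}}\rightsquigarrow\mathcal N(0,1),\qquad \sup_{t\in\bar{\mathcal C}}\|V^{1/2}(t-\theta)\|=O_{\mathbb P}(e^{C'd}).$$

Since $W_{\hat\theta}=0$, the second conclusion covers $\hat\theta$. To interpret the condition, let $\ell=|L|$ and $m=\sum_{i<j\in L}a_{ij}^2$. Let $\tilde b_{ij}$ be the residuals from a least-squares fit of additive unit effects to $b_{ij}$ within $L$. Let $\tilde\Sigma$ be the average of $\tilde b_{ij}\tilde b_{ij}^\top$ over the pairs in $L$.

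**Proposition 3.1.** If $\ell\ge4$, then $V\succeq\{1-2d/(\ell-2)\}\,m\,\tilde\Sigma$.

Suppose that order $n$ binary links join units of bounded degree, and that $\tilde\Sigma\succeq cI$. Then the estimator and the exact region both converge at rate $n^{-1/2}$, whatever the structural terms and however many hubs there are. This order cannot be improved under bounded degrees. For $p=1$, the Fisher information of (2.2) integrates over $\theta$ to the range of $T$, which is at most $nd$.

## 4. Sharp limits of inference

In this section, links are binary, $p=1$ and $b_{ij}\in[0,1]$. A covariate is *categorical* if $b_{ij}=\beta(x_i,x_j)$ for observed classes $x_i\in\{1,\dots,K\}$ and a fixed symmetric function $\beta$. In that case $\mathcal I$ is an exact conditional interval in the sense of Cox (1958). Dynamic programming over the block, tracking the counts of units and links by class, computes its p-values in $n^{O(K^2)}$ steps.

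### 4.1 The minimax rate

Consider two classes of size $n/2$ and the homophily covariate $b_{ij}=\mathbf 1\{x_i=x_j\}$. Fix $M>0$. Let $\mathcal P_d$ contain the laws (2.1) with $0\le\theta\le M$ and with $h$ supported on networks that have at least $n/2$ links and all degrees at most $d$. Define
$$r_n=n^{-1/2}\exp(2Md/3).$$

**Theorem 4.1 (Minimax rate).** Let $d=d_n\to\infty$.

1. If $d^6r_n\to0$, then $\sup_{\mathcal P_d}\mathbb P\{\mathcal I\not\subset[\theta-d^6r_n,\theta+d^6r_n]\}\to0$.
2. If $r_n\le1$, every estimator $\tilde\theta$ has $\liminf_n\sup_{\mathcal P_d}\mathbb P(|\tilde\theta-\theta|\ge r_n/d^3)\ge1/2$.
3. If $\liminf_n Md/\log n>3/4$, there is an $\eta>0$ such that every estimator has $\liminf_n\sup_{\mathcal P_d}\mathbb P(|\tilde\theta-\theta|\ge\eta)\ge1/2$.

Uniformly consistent estimation is therefore possible below $d=3\log n/(4M)$ and impossible above it. The interval $\mathcal I$ adapts to $d$ and $M$, since it uses neither.

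The least favorable network explains the exponent. It consists of two expanders of slightly different sizes, so that a fraction $\epsilon$ of the units must sit among the other class. Information comes from links between these misplaced units, of which there are about $n\epsilon^2$. It also comes from additional misplaced units, of which there are about $ne^{-2Md}/\epsilon$. The sum is smallest near $\epsilon=e^{-2Md/3}$.

### 4.2 Estimating the coefficient and predicting the covariate

Next, let the data follow the logistic model of Example 2.2, while the analyst still has to allow for any $h$. Call a predictor $\tilde B(A)=(\tilde b_{ij})$ of the covariate matrix *label-free* if $\tilde B(a_\sigma)$ has the same distribution as $\tilde B(a)_\sigma$ for all $a$ and $\sigma$. It may be randomized and may use the true parameters, but it does not know which unit is which.

**Theorem 4.2 (Prediction bound).** Let $\mathbb P$ have independent links with probabilities $\operatorname{expit}(\nu+\theta b_{ij})$, where $\theta>0$. For any label-free predictor, define
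$$R=\mathbb E\sum_{i<j}(a_{ij}+e^{\nu+\theta})(b_{ij}-\tilde b_{ij})^2.$$
For every $0<\eta\le1/4$ there is an $h'$ with
$$\mathrm{KL}(\mathbb P\,\|\,\mathbb P_{\theta+\eta,h'})\le\eta^2R.$$

The covariate here is arbitrary. As in a partially linear model, only the part of the covariate that the nuisance cannot predict is informative. In our setting the nuisance is the shape of the network.

### 4.3 Stochastic block models

**Assumption 4.1.** The covariate is categorical, $K\ge2$, the rows of $\beta$ are distinct, and the class proportions converge to $w_1,\dots,w_K>0$. The links are independent with probabilities $\operatorname{expit}(\nu_n+\theta b_{ij})$ for a fixed $\theta>0$. The sequence $\nu_n$ is bounded above, and $ne^{\nu_n}/\log n\to\kappa\in(0,\infty]$.

With $q_{rs}=e^{\theta\beta(r,s)}$, define the Chernoff–Hellinger divergence
$$\gamma=\kappa\min_{r\ne s}\max_{0\le z\le1}\sum_{k}w_k\{(1-z)q_{rk}+zq_{sk}-q_{rk}^{1-z}q_{sk}^{z}\}.$$
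For finite $\kappa$, the value $\gamma=1$ is the threshold for recovering all classes from the network (Abbe and Sandon, 2015).

**Theorem 4.3 (Optimal length at block models).** Let $\mathbb P$ satisfy Assumption 4.1, and fix $\epsilon>0$.

1. If $\gamma<1$, then $\sup_{t\in\mathcal I}|t-\theta|\le n^{-(1-\gamma)/2+\epsilon}$ with probability tending to one.
2. If $\gamma<1$, every confidence set with coverage $1-\alpha$ throughout model (2.1) has diameter at least $n^{-(1-\gamma)/2-\epsilon}$, with $\mathbb P$-probability at least $1-2\alpha-o(1)$.
3. If $\gamma>1$, there are measures $h_n'$ with $\mathrm{KL}(\mathbb P\,\|\,\mathbb P_{\theta+1/4,h_n'})\to0$.

Part 3 includes dense networks. There, structural terms can imitate a change in the coefficient, and no method can separate the two. Table 1 collects the results.

**Table 1.** Inference on $\theta$ with unspecified structural terms. Coverage is finite-sample valid in every row.

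| Networks | Optimal rate | Attained by |
|---|---|---|
| Bounded degree, $V\succeq cnI$ | $n^{-1/2}$ | pairs rule |
| Homophily, degrees at most $d$, worst case | $n^{-1/2}e^{2Md/3}$, up to powers of $d$ | pooled rule |
| Block model, $\gamma<1$ | $n^{-(1-\gamma)/2+o(1)}$ | pooled rule |
| Block model, $\gamma>1$ | no consistent method | |

## 5. Discussion

In sparse networks, covariate effects can be estimated without modeling the dependence between links. With categorical covariates this possibility can end at logarithmic degree, beyond which an effect size must rest on assumptions about the structural terms.

The results have limits. First, our model and the linear model of Shi and Ding (2024) are not nested, and our coefficient is a conditional effect. We do not treat their weak null of zero correlation. Second, structural terms that interact with covariates and unobserved confounders are outside Assumption 2.1. Third, the local QAP is randomized, and we prove optimality of its rates but not of its constants. Fourth, the sharp rates concern one categorical covariate. For general covariates we have only the bounds of Theorems 3.2 and 4.2.

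## References

- Abbe, E. and Sandon, C. (2015). Community detection in general stochastic block models: fundamental limits and efficient algorithms for recovery. *FOCS*.
- Barbour, A. D. and Chen, L. H. Y. (2005). The permutation distribution of matrix correlation statistics. In *Stein's Method and Applications*.
- Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. *J. R. Stat. Soc. B* 36.
- Bhattacharya, B. B. and Mukherjee, S. (2018). Inference in Ising models. *Bernoulli* 24.
- Butts, C. T. (2007). Permutation models for relational data. *Sociol. Methodol.* 37.
- Carlson, C., Davies, E., Kolla, A. and Perkins, W. (2022). Computational thresholds for the fixed-magnetization Ising model. *STOC*.
- Chatterjee, S. (2007). Estimation in spin glasses: a first step. *Ann. Statist.* 35.
- Cook, N., Goldstein, L. and Johnson, T. (2018). Size biased couplings and the spectral gap for random regular graphs. *Ann. Probab.* 46.
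- Cox, D. R. (1958). The regression analysis of binary sequences. *J. R. Stat. Soc. B* 20.
- Dagan, Y., Daskalakis, C., Dikkala, N. and Kandiros, A. V. (2021). Learning Ising models from one or multiple samples. *STOC*.
- Dano, K., Graham, B. S. and Sbai Sassi, Y. (2026). Homophily and transitivity in dynamic network formation. arXiv:2609.14049.
- Deb, N. (2025). Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields. arXiv:2510.04972.
- Dekker, D., Krackhardt, D. and Snijders, T. A. B. (2007). Sensitivity of MRQAP tests to collinearity and autocorrelation conditions. *Psychometrika* 72.
- Dekker, D. and Krause, R. W. (2026). Permutation tests for Poisson network regression. arXiv:2611.34219.
- Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. *Z. Wahrsch. Verw. Gebiete* 57.
- Frank, O. and Strauss, D. (1986). Markov graphs. *J. Amer. Statist. Assoc.* 81.
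- Gao, C., Ma, Z., Zhang, A. Y. and Zhou, H. H. (2017). Achieving optimal misclassification proportion in stochastic block models. *J. Mach. Learn. Res.* 18.
- Gao, W. Y. and Li, M. (2026). Single-network finite-sample inference in strategic network formation models. arXiv:2607.27505.
- Guo, W., Toulis, P. and Wang, Y. (2026). Finite-sample valid permutation inference under multi-way clustering. arXiv:2601.08610.
- Hubert, L. and Schultz, J. (1976). Quadratic assignment as a general data analysis strategy. *Br. J. Math. Stat. Psychol.* 29.
- Kalbfleisch, J. D. (1978). Likelihood methods and nonparametric tests. *J. Amer. Statist. Assoc.* 73.
- Krackhardt, D. (1988). Predicting with networks: nonparametric multiple regression analysis of dyadic data. *Social Networks* 10.
- Lehmann, E. L. and Stein, C. (1949). On the theory of some non-parametric hypotheses. *Ann. Math. Statist.* 20.
- Liang, K.-Y. and Qin, J. (2000). Regression analysis under non-standard situations: a pairwise pseudolikelihood approach. *J. R. Stat. Soc. B* 62.
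- Mantel, N. (1967). The detection of disease clustering and a generalized regression approach. *Cancer Res.* 27.
- Marton, K. (1996). A measure concentration inequality for contracting Markov chains. *Geom. Funct. Anal.* 6.
- McKay, B. D. and Wormald, N. C. (1991). Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$. *Combinatorica* 11.
- Mele, A. (2017). A structural model of dense network formation. *Econometrica* 85.
- Mukherjee, S. (2016). Estimation in exponential families on permutations. *Ann. Statist.* 44.
- Samson, P.-M. (2000). Concentration of measure inequalities for Markov chains and Φ-mixing processes. *Ann. Probab.* 28.
- Shi, L. and Ding, P. (2024). Asymptotic theory of the quadratic assignment procedure for dyadic data analysis. arXiv:2411.00947.
- Stewart, J. R. and Schweinberger, M. (2020). Pseudo-likelihood-based M-estimation of random graphs with dependent edges and parameter vectors of increasing dimension. arXiv:2012.07167.

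# Supplementary material

Section A states the published results that we use. Section B proves the results of Sections 2 and 3, and Section C those of Section 4.

After conditioning on an orbit, we often fix one of its members $G=(g_{uv})$ and call its vertices *positions*. An assignment $\pi$ of units to positions determines $A$ through $a_{\pi(u)\pi(v)}=g_{uv}$. Every network in the orbit arises from the same number of assignments. We may thus take $\mathbb P(\pi)\propto e^{\theta^\top T(\pi)}$, where $T(\pi)=\sum_{u<v}g_{uv}b_{\pi(u)\pi(v)}$.

## A. Review of some results on permutations and expanders

In the first two lemmas, $\sigma$ is a uniform permutation of $\ell$ objects.

**Lemma A.1 (Diaconis and Shahshahani, 1981).** For every real function $f$,
$$\sum_{u<v}\mathbb E\{f(\sigma)-f(\sigma\circ(u\,v))\}^2\ge2\ell\operatorname{Var}f(\sigma).$$

**Lemma A.2 (Barbour and Chen, 2005).** Let $\ell\ge4$, and let $\tilde a,\tilde b$ be real symmetric matrices with zero diagonals and zero row sums. Then
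$$\operatorname{Var}\Big(\sum_{i<j}\tilde a_{\sigma(i)\sigma(j)}\tilde b_{ij}\Big)=\frac{2}{\ell(\ell-3)}\sum_{i<j}\tilde a_{ij}^2\sum_{i<j}\tilde b_{ij}^2.$$

**Lemma A.3 (Cook et al., 2018, Theorem 1.1).** There is an absolute constant $C$ such that, for all large $N$ and all even $d$ with $2\le d\le N^{2/3}$, some simple $d$-regular graph on $N$ vertices has second largest eigenvalue at most $C\sqrt d$.

By the Rayleigh quotient, the number of edges leaving a vertex set $U$ in such a graph satisfies
$$\operatorname{cut}(U)\ge(d-C\sqrt d)\,|U|\,(1-|U|/N).\tag{A.1}$$

## B. Proofs of the results in Sections 2 and 3

### B.1 Proof of Proposition 2.1

Under $h$, the network is uniform on its orbit, which gives part 1. Put $Z_a(\theta)=\sum_\sigma e^{\theta^\top T(a_\sigma)}$. Relative to its law under $h$, the orbit has density proportional to $Z_a(\theta)$. Hence $h'(da)\propto Z_a(\theta)Z_a(\theta')^{-1}h(da)$ gives part 2.

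For part 3, take $h$ uniform on a single orbit. This shows that a valid test has conditional level $\alpha$ on every orbit. On each orbit, (2.2) has monotone likelihood ratio in $T$, so the Karlin–Rubin theorem applies. ∎

### B.2 Proof of Theorem 3.1

Both rules commute with relabeling, and each $\sigma\in\Gamma$ maps every block to itself. The given blocks are therefore selected with the same probability from every $A_\sigma$, $\sigma\in\Gamma$.

Let $\mathcal F$ be generated by the blocks and the set $\{A_\sigma:\sigma\in\Gamma\}$. By (2.2), given $\mathcal F$, the network has mass proportional to $e^{\theta^\top T}$ on this set. This is the law of $A_\sigma$ under $\mathbb P^\sigma_\theta$. So the p-values at $t=\theta$ are tail probabilities of the true conditional law, and coverage follows.

Under the pairs rule no link joins two blocks, so $T(A)-\frac12\sum_k\Delta_k$ is $\mathcal F$-measurable. Given $\mathcal F$, the $\Delta_k$ are thus independent. Each nonzero one takes two opposite values, and takes the value $\delta$ with probability $\operatorname{expit}(\theta^\top\delta)$. It follows that $J(\theta)$ is $\mathcal F$-measurable and that $S(\theta)$ has conditional mean zero and covariance $J(\theta)$.

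In the same way, $W_t(A_\sigma)$ has mean at most $p$ under $\mathbb P_t^\sigma$. Markov's inequality gives $\mathcal C\subset\bar{\mathcal C}$. ∎

### B.3 Proof of Theorem 3.2

Condition on $L$ and on the set of relabelings of $A$ within $L$. This fixes $V$. Represent $A$ by an assignment $\pi$ that fixes every position outside $L$. For positions $u,v\in L$, put
$$\Delta_{uv}(\pi)=T(\pi)-T(\pi\circ(u\,v)),\qquad\|\Delta_{uv}\|\le4d.$$
Write $\operatorname{avg}$ for the average over pairs in $L$, $\mathbb E_0$ for expectation under uniform $\pi$, and $\lambda=\lambda_{\min}(V)$. By Lemma A.1,
$$\operatorname{avg}\mathbb E_0(z^\top\Delta_{uv})^2\ge4z^\top Vz/\ell\qquad(z\in\mathbb R^p).\tag{B.1}$$
We may assume $\lambda\ge3840d^5$, since otherwise the claim is trivial. Then (B.1) gives $\ell\ge\lambda/(4d^2)\ge960d^3$.

**Step I. Every assignment is within three transpositions of an informative one.** Fix $\pi$, $z$ and $\{u,v\}$. Let $N$ be the set of positions in $L\setminus\{u,v\}$ linked to $u$ or $v$, so that $|N|\le2d$.

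By (3.1), $z^\top\Delta_{uv}=f(\pi(u),\pi(v);(\pi(w))_{w\in N})$ for a function $f$ that is additive in the coordinates $w\in N$ once its first two arguments are fixed. The same formula defines $f$ when units repeat, and $|f|\le4d\|z\|$.

Draw $X_u$, $X_v$ and $X=(X_w)_{w\in N}$ independently and uniformly from $L$. They are distinct with probability at least $1/2$, so
$$\mathbb Ef(X_u,X_v;X)^2\ge\tfrac12\mathbb E_0(z^\top\Delta_{uv})^2.$$
Let $x^\varnothing=(\pi(w))_{w\in N}$, and let $x^w$ be $x^\varnothing$ with coordinate $w$ replaced by $X_w$. Additivity gives
$$f(X_u,X_v;X)=\sum_{w\in N}f(X_u,X_v;x^w)-(|N|-1)f(X_u,X_v;x^\varnothing).$$
By Minkowski's inequality, some $w\in N\cup\{\varnothing\}$ satisfies
$$\mathbb Ef(X_u,X_v;x^w)^2\ge\mathbb E_0(z^\top\Delta_{uv})^2/(32d^2).$$

Now draw independent uniform positions $s_1,s_2,s_3\in L$. Put $\tau=(u\,s_1)(v\,s_2)(w\,s_3)$, omitting the last factor if $w=\varnothing$. With probability at least $1-15d/\ell$, the $s_i$ are distinct and lie outside $N\cup\{u,v\}$. On that event, $z^\top\Delta_{uv}(\pi\tau)=f(X_u,X_v;x^w)$ with $(X_u,X_v,X_w)=(\pi(s_1),\pi(s_2),\pi(s_3))$. Combining this with (B.1),
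$$\operatorname{avg}\sum_{w\in N\cup\{\varnothing\}}\mathbb E_s\{z^\top\Delta_{uv}(\pi\tau)\}^2\ \ge\ \frac{z^\top Vz}{8d^2\ell}-\frac{240d^3\|z\|^2}{\ell}\ \ge\ \frac{z^\top Vz}{16d^2\ell}.\tag{B.2}$$

**Step II. Most assignments are informative.** Define
$$y_{uv}=\ell^{1/2}V^{-1/2}\Delta_{uv},\qquad Q(\pi)=\operatorname{avg}y_{uv}y_{uv}^\top,\qquad q(\pi)=\lambda_{\min}\{Q(\pi)\}.$$
We have $\|y_{uv}\|^2\le16d^2\ell/\lambda$. One transposition changes $y_{uv}$ for at most a fraction $8d/\ell$ of the pairs. Hence $\|Q(\pi\tau)-Q(\pi)\|\le\delta:=384d^3/\lambda$.

Fix $t\ge0$ and put $t'=t+\delta$. Define
$$\phi_{uv}=y_{uv}^\top(Q+t'I)^{-1}y_{uv}\,\mathbf 1\{q\le t'\},\qquad\text{so that}\qquad \operatorname{avg}\phi_{uv}\le p\,\mathbf 1\{q\le t'\}.$$
Suppose $q(\pi)\le t$, with unit eigenvector $z$. Then $z^\top Q(\pi\tau)z\le t'$, and the Cauchy–Schwarz inequality gives $\{z^\top y_{uv}(\pi\tau)\}^2\le2t'\phi_{uv}(\pi\tau)$. Applying (B.2) to the vector $\ell^{1/2}V^{-1/2}z$ yields
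$$\frac{\mathbf 1\{q(\pi)\le t\}}{16d^2}\le2t'\operatorname{avg}\sum_w\mathbb E_s\,\phi_{uv}(\pi\tau).$$

For fixed $\tau$, the map $\pi\mapsto\pi\tau$ is a bijection, and $\mathbb P(\pi)\le e^{12dM}\mathbb P(\pi\tau)$. There are at most $3d$ values of $w$. Taking expectations gives
$$\mathbb P(q\le t)\le96pd^3e^{12dM}(t+\delta)\,\mathbb P(q\le t+\delta).$$
The factor on the right is at most $1/2$ while $t+\delta\le t_0:=(192pd^3e^{12dM})^{-1}$. Iterating,
$$\mathbb P(q\le t_0/2)\le2^{-\lfloor t_0/(2\delta)\rfloor}\le e^{Cd}/\lambda.\tag{B.3}$$

**Step III. The selected pairs retain the information.** Fix $\pi$ with $q(\pi)>t_0/2$. Generate the random order of pairs by independent uniform draws, and consider the first $k=\lfloor\ell/(16d)\rfloor$ draws. Say that two draws *conflict* if they share a position or are linked. A given pair conflicts with a uniform draw with probability at most $8d/\ell$. Call a draw *free* if it conflicts with none of the other $k-1$ draws. The pairs rule keeps every free draw.

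For draw $i$, let $Y_i=Q^{-1/2}y_{uv}y_{uv}^\top Q^{-1/2}$. Then $\mathbb EY_i=I$ and $\operatorname{tr}Y_i\le\bar y:=32d^2\ell/(\lambda t_0)$. The sum $Z$ of the $Y_i$ over free draws satisfies $\mathbb EZ\succeq kI/2$.

Deleting draw $i$ changes $Z$, in Frobenius norm, by at most $D_i=\operatorname{tr}Y_i+\sum_j\operatorname{tr}Y_j$. The sum is over the draws whose only conflict is with draw $i$. These are disjoint, so there are at most $4d$ of them. Thus $D_i\le5d\bar y$ and $\mathbb ED_i\le p+kp\cdot8d/\ell\le2p$. The Efron–Stein inequality gives $\mathbb E\|Z-\mathbb EZ\|_F^2\le10pd\bar yk$.

Consequently $Z\succeq kI/4$, except with probability $160pd\bar y/k\le e^{Cd}/\lambda$. On this event, the sum of $\Delta_{uv}\Delta_{uv}^\top$ over the kept pairs is at least $t_0V/(256d)$. Finally, every weight in $J(\theta)$ is at least $e^{-4dM}/4$. Together with (B.3), this proves the theorem. ∎

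### B.4 Proof of Theorem 3.3

Write $J=J(\theta)$, $U=J^{-1/2}S(\theta)$ and $\epsilon=\max_k\|J^{-1/2}\Delta_k\|$. By Theorem 3.2, we can choose $C'$ so that $J\succeq e^{-Cd}V$ with probability tending to one and $\epsilon e^{2dM}\to0$ in probability.

**Step I. The estimator.** Given $\mathcal F$, the vector $U$ has identity covariance and is a sum of independent centered terms of norm at most $\epsilon$. By Lindeberg's theorem, $z^\top U\rightsquigarrow\mathcal N(0,1)$ for any $\mathcal F$-measurable unit vectors $z$.

The logarithm of $\operatorname{expit}(x)\operatorname{expit}(-x)$ is 1-Lipschitz, so
$$e^{-\epsilon\|y\|}J\preceq J(\theta+J^{-1/2}y)\preceq e^{\epsilon\|y\|}J.\tag{B.4}$$
The log-likelihood ratio at $\theta+J^{-1/2}y$ is therefore $y^\top U-\|y\|^2/2+o_{\mathbb P}(1)$, uniformly over bounded $y$. By concavity, $\hat\theta$ exists with probability tending to one, and $J^{1/2}(\hat\theta-\theta)=U+o_{\mathbb P}(1)$. The first claim follows from (B.4) with $z$ proportional to $J^{-1/2}v$.

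**Step II. The region.** Write $t=\theta+sg$, where $g^\top Jg=1$ and $s\ge0$. Integrating (B.4) along this ray gives
$$-g^\top S(t)\ge\min(s,1/\epsilon)/e-\|U\|.$$
Also, $J(t)\preceq\frac14\sum_k\Delta_k\Delta_k^\top\preceq e^{4dM}J$. Since $W_t\ge\{g^\top S(t)\}^2/\{g^\top J(t)g\}$, every $t\in\bar{\mathcal C}$ has
$$\min(s,1/\epsilon)\le e\{\|U\|+e^{2dM}(p/\alpha)^{1/2}\}.$$
With probability tending to one, the right side is below $1/\epsilon$, and then it bounds $s$. On the event $J\succeq e^{-Cd}V$ we have $\|V^{1/2}(t-\theta)\|\le e^{Cd/2}s$, which gives the second claim. ∎

### B.5 Proof of Proposition 3.1

Let $\tilde a$ be the residual of $A$ within $L$ after fitting additive unit effects. For $\sigma$ uniform on $L$, the statistic $T(A_\sigma)$ equals $\sum_{i<j\in L}\tilde a_{\sigma(i)\sigma(j)}\tilde b_{ij}$ plus terms that each depend on at most one $\sigma(i)$. The first sum has mean zero given any one $\sigma(i)$, so it is uncorrelated with the rest. Lemma A.2 gives $V\succeq\tilde\Sigma\sum_{i<j\in L}\tilde a_{ij}^2$.

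The additive design has Gram matrix at least $(\ell-2)I$. The fitted sum of squares is thus at most
$$\frac1{\ell-2}\sum_{i\in L}\Big(\sum_{j\in L}a_{ij}\Big)^2\le\frac{2dm}{\ell-2}.$$
Subtracting this from $m$ completes the proof. ∎

## C. Proofs of the results in Section 4

### C.1 A lemma on the pooled interval

For two classes $r\ne s$, define the *field* of unit $i$ as $\sum_ja_{ij}\{\beta(r,x_j)-\beta(s,x_j)\}$.

**Lemma C.1.** Fix $c_0>0$. Let $\mathcal M$ be a finite set of at least two numbers that are at least $c_0$ apart. Let $\mathcal M$, $d\ge1$ and $N$ be nonrandom sequences with
$$N/d^3\to\infty,\qquad\xi:=(d\log|\mathcal M|/N)^{1/2}\to0.$$
Suppose that, with probability tending to one, all degrees are at most $d$, and two values in $\mathcal M$ are each the field of at least $N$ units of class $r$ and $N$ units of class $s$. Then $\sup_{t\in\mathcal I}|t-\theta|=O_{\mathbb P}(\xi)$.

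*Proof.* **Step I. The block.** Given $A$, each unit enters the block with probability at least $1/(2d)$. Two units at distance greater than two enter independently. Each of the four counts within the block therefore has mean at least $N/(2d)$ and variance at most $d^2+1$ times its mean. With probability tending to one, all four are at least $N'=N/(4d)$.

**Step II. One table.** The block contains no links, so the fields of its positions are fixed given $\mathcal F$. For $m\ne m'$ in $\mathcal M$, consider the positions in the block that have field $m$ or $m'$ and hold class $r$ or $s$. Cross-classify them in a $2\times2$ table $(n_{ab})$, with sample odds ratio $O=n_{11}n_{22}/(n_{12}n_{21})$.

Condition also on the classes at all other positions. Under coefficient $t$, the count $n_{11}$ is noncentral hypergeometric with log odds ratio $\omega=t(m-m')$. Its mass function satisfies $f(x+1)/f(x)\le e^{\omega}/O(x)$, and $O(x)$ increases in $x$.

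Let $0<\delta\le1$. Let $x_1$ be the smallest $x$ for which all cells are at least $N'$ and $\log O(x)\ge\omega+2\delta$. Lowering $x_1$ by $j=\lfloor\delta N'/8\rfloor$ lowers $\log O$ by at most $8j/N'\le\delta$. Hence $f(x)\le e^{-\delta j}f(x-j)$ for all $x\ge x_1$. Summing over $x$, and treating the other tail in the same way,
$$\mathbb P_t(\text{all cells}\ge N',\ |\log O-\omega|\ge2\delta\mid\mathcal F)\le2\exp(1-\delta^2N'/8).\tag{C.1}$$

**Step III. The interval.** Put $\eta=D\xi$ for a constant $D$. Let $E$ be the event that some table has all cells at least $N'$ and $|\log O/(m-m')-\theta|<\eta/2$. Apply (C.1) with $\delta=c_0\eta/4$, and take a union bound over the tables. With $\varepsilon_D=2e|\mathcal M|^{2-c_0^2D^2/512}$,
$$\mathbb P_\theta(E^c)\le\varepsilon_D+o(1),\qquad\mathbb P_{\theta\pm\eta}(E\mid\mathcal F)\le\varepsilon_D.$$

Let $\Lambda$ be the conditional likelihood ratio of $\theta+\eta$ to $\theta$. It increases in $T$, so the lower-tail p-value at $\theta+\eta$ is at most the observed $\Lambda$. That p-value decreases in the candidate value. If $\mathcal I$ contains a point $t\ge\theta+\eta$, it follows that $\Lambda>\alpha/2$. This has probability at most
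$$\mathbb P_\theta(E^c)+(2/\alpha)\,\mathbb E_\theta(\Lambda\mathbf 1_E)\le(1+2/\alpha)\varepsilon_D+o(1).$$
The other side is symmetric, and $\varepsilon_D\to0$ as $D\to\infty$, uniformly in $n$. ∎

### C.2 Proof of Theorem 4.1, part 1

Take any sequence of laws in $\mathcal P_d$ and condition on the orbit. Code the classes by signs. The signs of the positions sum to zero and have probability proportional to $e^{\theta T}$, where $T$ counts the links with equal signs. The field of a position is the sum of its neighbors' signs. Flipping a position of sign $s$ and field $m$ changes $T$ by $-sm$.

Call $(s,m)$ the *type* of a position, and let $N_m^s$ count the positions of that type. Put
$$\epsilon=e^{-2Md/3},\qquad n_1=n/d^4,\qquad n_2=n\epsilon,\qquad n_3=n\epsilon^2/d^9.$$
Then $n_1\ge n_2\ge n_3$ for large $d$, and $n_3/d^3\to\infty$. Call a field $m$ *usable* if $N_m^+\ge n_3$ and $N_m^-\ge n_3$.

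We show that two usable fields exist with probability tending to one. Lemma C.1, with $\mathcal M=\{-d,\dots,d\}$ and $N=n_3$, then gives the result, because $\xi=d^5r_n\{\log(2d+1)\}^{1/2}=o(d^6r_n)$.

**Step I. A switching inequality.** We count moves in both directions, as in McKay and Wormald (1991). A *site* is a position or an ordered link. Its type lists the types of its positions.

Fix a site type, $q\in\{1,2\}$ of its positions, and a field value. A *move* flips these $q$ positions in a site of that type. For each of them it also flips a *donor* of the opposite sign and the chosen field. Donors may not equal or be linked to the site or to each other. The new types, and the change $g$ in $T$, are the same for all such moves.

Let $X$ and $X'$ count the sites of the old and the new type. Let $Y$ be the smallest count among the donors' old types, and $Y'$ the largest count among their new types. We claim that if $x,y,x',y'\ge d^3$ and
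$$xy^qe^{\theta g}\ge d\,x'(y')^q,\tag{C.2}$$
then, for large $d$,
$$\mathbb P(X\ge x,\ Y\ge y,\ X'\le x',\ Y'\le y')\le2^{-\lfloor d/64\rfloor}.$$

To see this, note that a move changes each count by at most $16d^2$. For $j\le d/64$, let $E_j$ be the displayed event with each threshold relaxed by $16d^2j$. A configuration in $E_j$ admits at least $(x/2)(y/2)^q$ moves. Each move leads into $E_{j+1}$ and multiplies the probability by $e^{\theta g}$. A configuration in $E_{j+1}$ is reached by at most $2x'(2y')^q$ moves. By (C.2), $\mathbb P(E_j)\le(64/d)\,\mathbb P(E_{j+1})$, and iteration proves the claim.

**Step II. Consequences.** There are polynomially many types in $d$. So, with probability tending to one, the following hold for all signs $s,s'$ and fields $m,m'$.

- (a) If $N_m^+,N_{m'}^-\ge n_1$, then $N_m^-$ and $N_{m'}^+$ are both at least $n_3$, or one of them is at least $n_2$.
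- (b) If $N_m^s\ge n_1$, $N_{m'}^{-s}\ge n_2$ and $s(m'-m)\ge0$, then $m$ is usable.
- (c) If $N_m^s\ge n_1$, $N_{m'}^{-s}\ge n_1$ and $s(m'-m)\ge-d$, then $m$ is usable.
- (d) If $N_m^+,N_m^-\ge n_2$, and at least $n_1$ ordered links have type $((s,m),(s',m))$, then $m-2s'$ is usable.

For (a)–(c), use a site of type $(s,m)$ and a donor of field $m'$, so that $g=s(m'-m)$. In (a), take $s=+$ and $(x',y')$ equal to $(n_3,n_2)$ or $(n_2,n_3)$. Condition (C.2) holds because $n_1^2\epsilon^3=dn_2n_3$. In (b) and (c), take $(x',y')=(n_3,n)$. It holds because $n_1n_2\ge dn_3n$ and $n_1^2\epsilon^{3/2}\ge dn_3n$, respectively.

For (d), use donors of field $m$, and flip either the second end of the link or both ends. Then $g\ge-2$. The first end acquires field $m-2s'$, with sign $s$ or $-s$ respectively. Take $(x',y')=(dn_3,n)$. Condition (C.2) holds because $n_1n_2^qe^{-2M}\ge d^2n_3n^q$ for $q=1,2$. Finally, $dn_3$ ordered links have at least $n_3$ distinct first ends.

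**Step III. Two usable fields.** Call a type *common* if at least $n_1$ positions have it. At most $6n/d^3$ positions have an uncommon type, and at most $6n/d^2$ links touch them. Let $m^+$ be the largest field of a common positive type, and $m^-$ the smallest field of a common negative type.

Suppose there is at most one usable field. If $m^+=m^-$, both signs occur at least $n_2$ times at this field. If $m^+\ne m^-$, then (a) shows the same for one of the two fields. Reversing all signs if necessary, we may assume it for $m=m^-$, which is then the only usable field. By (b), $(-,m)$ is the only common negative type.

If $m\ge0$, then (c) shows that every common positive type also has field $m$. All but $6n/d^2$ links then have field $m$ at both ends. If $m<0$, every position of type $(-,m)$ has a negative neighbor. For all but $6n/d^2$ of these positions, that neighbor has a common type, which must be $(-,m)$.

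In both cases, at least $n/4\ge4n_1$ ordered links have field $m$ at both ends. One of the four sign patterns occurs at least $n_1$ times. By (d), there is a second usable field, a contradiction. ∎

### C.3 Proof of Theorem 4.1, parts 2 and 3

The class $\mathcal P_d$ grows with $d$. In part 2 we may take $d$ even, which changes $r_n$ by a bounded factor. In part 3 we may take $d$ even with $Md/\log n\to c\in(3/4,1)$. In both cases $d\le(\log n)/M$.

Put $k=\lfloor ne^{-2Md/3}\rfloor$, which tends to infinity. Let $G$ be the disjoint union of two graphs $G_1,G_2$ from Lemma A.3, with $v_1=n/2+k$ and $v_2=n/2-k$ vertices. Let $h$ be uniform on the orbit of $G$. For a balanced sign configuration $\varsigma$, let $\operatorname{cut}(\varsigma)$ count the links with opposite signs, and define
$$\psi(t)=\log\sum_\varsigma e^{-t\{\operatorname{cut}(\varsigma)-dk\}}-\log\Big\{2\binom{v_1}{k}\Big\}.$$
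Up to an affine function, $\psi$ is the log-partition function. We will show that, uniformly over $t\in[0.9M,M]$,
$$0\le\psi(t)\le C\big(dk^2/n+n^2e^{-2td}/k\big)+o(1).\tag{C.3}$$

**Step I. Small random sets.** Let $\delta=e^{-Md/10}$, and let $\iota(U)$ count the links within $U$. We claim that a uniform subset $U$ of $G_i$ of size $u\le2\delta n$ satisfies
$$1\le\mathbb E\,e^{2t\iota(U)}\le\exp(Cdu^2/n).\tag{C.4}$$
The quantity $e^{2t\iota(U)}$ is the product of $e^{2t\iota(S)}$ over the components $S$ of $U$ with at least two vertices. Bound it by the sum of such products over all families of disjoint connected subsets of $U$. A given set of $j$ vertices lies in $U$ with probability at most $x^j$, where $x=u/v_i\le6\delta$. Therefore
$$\mathbb E\,e^{2t\iota(U)}\le\exp\Big\{\sum_Sx^{|S|}e^{2t\iota(S)}\Big\},$$
where $S$ ranges over the connected sets with $2\le|S|\le u$.

Sets of size two contribute at most $Cdnx^2$. There are at most $n(ed)^{j-1}$ connected sets of size $j$, and (A.1) gives $2\iota(S)\le C\sqrt d\,|S|$ for each of them. Larger sets thus contribute at most $n\sum_{j\ge3}(ed\,e^{C\sqrt d}x)^j\le nx^2$ for large $d$. This proves (C.4).

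**Step II. Proof of (C.3).** Let $U$ be the set of negative positions in $G_1$, and $U'$ the set of positive positions in $G_2$. If $|U'|=j$, balance forces $|U|=k+j$, and
$$\operatorname{cut}(\varsigma)=d(k+2j)-2\iota(U)-2\iota(U').$$
Let $z_j$ be the sum of $e^{-t\{\operatorname{cut}(\varsigma)-dk\}}$ over these configurations, divided by $\binom{v_1}{k}$. Reversing all signs maps $j$ to $v_2-j$, so
$$1\le z_0\le e^{\psi(t)}\le\sum_{j\le v_2/2}z_j.$$

For large $d$ we have $k\le\delta n/10$ and $Cd\delta\le1$. If $j\le\delta n$, then (C.4) gives
$$z_j\le\frac{(n^2e^{-2td}/k)^j}{j!}\exp(Cdk^2/n+j).$$
These terms sum to at most $\exp(Cdk^2/n+e\,n^2e^{-2td}/k)$.

If $\delta n<j\le v_2/2$, then $k+j\le v_1/2$, and (A.1) gives $\operatorname{cut}(\varsigma)-dk\ge0.7dj$. There are at most $(e/\delta)^{3j}$ such configurations, so $z_j\le e^{-0.3Mdj}$ for large $d$. These terms sum to $o(1)$, which proves (C.3).

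**Step III. Part 2.** By (C.3), $0\le\psi\le N:=Cdr_n^{-2}$ on $[M-3/d,M]$. By convexity, $|\psi'|\le Nd$ on the middle third of this interval. Split that third into $j=\lceil d/r_n\rceil$ steps of length $\eta=1/(dj)$. On one of the steps, $\psi'$ increases by at most $2Nd/j$.

The symmetrized Kullback–Leibler divergence between the laws at the two ends of this step is $\eta$ times the increase. It is at most $2N/j^2\le2C/d\to0$. Every estimator therefore errs by at least $\eta/2\ge r_n/(4d^2)$ with probability $1/2-o(1)$ under one of the two laws.

**Step IV. Part 3.** Since $c>3/4$, the right side of (C.3) tends to zero uniformly on $[M-2\eta,M]$, for some fixed small $\eta>0$. The Hellinger affinity between the laws at $M-2\eta$ and $M$ is
$$\exp\{\psi(M-\eta)-\psi(M-2\eta)/2-\psi(M)/2\}\to1.$$
The two-point bound gives the claim. ∎

### C.4 Proof of Theorem 4.2

Write $B=(b_{ij})$ and $\langle a,B\rangle=\sum_{i<j}a_{ij}b_{ij}$. For real arrays $a$, define
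$$F(a)=\log\sum_\sigma e^{\theta\langle a,B_\sigma-B\rangle},\qquad\hat B(a)=\frac{\sum_\sigma B_\sigma e^{\theta\langle a,B_\sigma\rangle}}{\sum_\sigma e^{\theta\langle a,B_\sigma\rangle}}.$$
The function $F$ is convex, with gradient $\theta(\hat B-B)$.

**Step I. The best predictor.** Let $\Pi$ be an independent uniform permutation. By Bayes' rule, $\hat B(A_\Pi)=\mathbb E(B_\Pi\mid A_\Pi)$. A label-free predictor has the same risk $R$ for $(A_\Pi,B_\Pi)$ as for $(A,B)$, and the weights in $R$ depend only on the network. So the label-free predictor $\hat B$ minimizes $R$, and it suffices to treat this predictor.

**Step II. Reduction to a transport inequality.** Take $h'$ from Proposition 2.1 with $\theta'=\theta+\eta$, and put $\zeta=\eta/\theta$. The sum $F(A)+\theta T(A)$ is a function of the orbit. By Jensen's inequality,
$$\mathrm{KL}(\mathbb P\,\|\,\mathbb P_{\theta+\eta,h'})=\zeta\,\mathbb EF+\mathbb E\log\mathbb E(e^{-\zeta F}\mid\mathcal O)\le\zeta\,\mathbb EF+\log\mathbb E\,e^{-\zeta F}.$$
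With $\mathbb P'\propto e^{-\zeta F}\mathbb P$, the right side equals
$$\zeta(\mathbb E_{\mathbb P}F-\mathbb E_{\mathbb P'}F)-\mathrm{KL}(\mathbb P'\,\|\,\mathbb P).\tag{C.5}$$

**Step III. Coupling.** We adapt the coupling of Marton (1996) and Samson (2000) to small link probabilities. Enumerate the dyads by $l$, with link probabilities $\mu_l$, and draw $X\sim\mathbb P$. Generate $Y\sim\mathbb P'$ one dyad at a time. Given $Y_{<l}$, couple $Y_l$ maximally to $X_l$, with success probability $\mu_l'=\mathbb P'(Y_l=1\mid Y_{<l})$.

Then $X_l$ is independent of $\mu_l'$. The probability $\rho_l$ that $X_l\ne Y_l$, given $X$ and $Y_{<l}$, is
$$\rho_l=X_l\frac{(\mu_l-\mu_l')_+}{\mu_l}+(1-X_l)\frac{(\mu_l'-\mu_l)_+}{1-\mu_l}.$$
Put $g_l=\eta|\hat b_l(X)-b_l|\le1/4$. Convexity gives
$$\zeta\,\mathbb E\{F(X)-F(Y)\}\le\sum_l\mathbb E(g_l\rho_l).$$
Let $k_l$ be the Kullback–Leibler divergence of Bernoulli$(\mu_l')$ from Bernoulli$(\mu_l)$. Then $\sum_l\mathbb Ek_l=\mathrm{KL}(\mathbb P'\,\|\,\mathbb P)$, and $k_l\ge(\mu_l'-\mu_l)^2/\{2\max(\mu_l,\mu_l')\}$.

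If $X_l=1$, then
$$g_l\rho_l\le g_l^2/2+\rho_l^2/2\le g_l^2/2+k_l\mathbf 1\{\mu_l'<\mu_l\}/\mu_l.$$
If $X_l=0$, put $\delta=(\mu_l'-\mu_l)_+$. When $\delta\le\mu_l$, we have $g_l\delta\le\mu_lg_l^2+\delta^2/(4\mu_l)$. When $\delta>\mu_l$, we have $g_l\delta\le\delta/4\le k_l$. In both cases,
$$g_l\rho_l\le\big(\mu_lg_l^2+k_l\mathbf 1\{\mu_l'>\mu_l\}\big)/(1-\mu_l).$$
Since $\mu_l/(1-\mu_l)\le e^{\nu+\theta}$ and $X_l$ is independent of $\mu'_l$,
$$\mathbb E(g_l\rho_l)\le\mathbb E\{(X_l+e^{\nu+\theta})g_l^2\}+\mathbb Ek_l.$$
Summing over $l$ shows that (C.5) is at most $\eta^2R$. ∎

### C.5 Proof of Theorem 4.3

Assume first that $\kappa<\infty$. Put $\rho=\kappa\log n/n$, so that the link probabilities are $\rho\{q_{x_ix_j}+o(1)\}$. Put $\lambda_{rk}=\kappa w_kq_{rk}$.

**Step I. Part 1.** Let $(r,s)$ and $z$ attain $\gamma$. The function of $z$ is strictly concave and vanishes at $0$ and $1$, so $0<z<1$. With $y_k=\lambda_{rk}^{1-z}\lambda_{sk}^z$, the first-order condition is
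$$\sum_k(\lambda_{sk}-\lambda_{rk})=\sum_ky_k\log(\lambda_{sk}/\lambda_{rk}).$$
It implies that, for both $u=r$ and $u=s$,
$$\sum_k\{\lambda_{uk}-y_k+y_k\log(y_k/\lambda_{uk})\}=\gamma.\tag{C.6}$$

The *profile* of a unit lists its numbers of neighbors in each class. Consider the profile $(\lfloor y_k\log n\rfloor)_k$. Consider also the profile with one more neighbor in a class $k_0$ for which $\beta(r,k_0)\ne\beta(s,k_0)$. Their fields differ by a nonzero constant. By Stirling's formula and (C.6), a unit of class $r$ or $s$ has each profile with probability $n^{-\gamma+o(1)}$.

The profiles of two units are independent given their mutual link. Conditioning on that link multiplies each of these probabilities by at most a constant. Each of the four counts therefore has variance at most $\mu+C\rho\mu^2$, where $\mu=n^{1-\gamma+o(1)}$ is its mean. By Chebyshev's inequality, all four are $n^{1-\gamma+o(1)}$ with probability tending to one. The maximum degree is at most $C\log n$ with probability tending to one. Lemma C.1 gives part 1.

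**Step II. A preliminary classification.** We build a label-free predictor by the leave-out refinement of Gao et al. (2017), breaking all ties at random. For a dyad $\{i,j\}$, delete $i$ and $j$. Let $\hat x$ maximize the likelihood of the remaining links over all class assignments to the remaining units.

Suppose an assignment gives a wrong value of $\beta$ to $D$ dyads. By the Bhattacharyya bound, its likelihood is at least that of the truth with probability at most $e^{-c\rho D}$. Take a union bound over at most $K^n$ assignments. Except with probability $e^{-n}$, the estimate $\hat x$ is then wrong on at most $D_n=Cn^2/\log n$ dyads.

Call $r'$ a *partner* of $r$ if more than $2\sqrt{D_n}$ units have true class $r$ and estimated class $r'$. Every class has a partner. If $r'$ and $k'$ are partners of $r$ and $k$, then $\beta(r',k')=\beta(r,k)$. Because the rows of $\beta$ are distinct, two classes cannot share a partner. The partners thus define a bijection of the classes that preserves $\beta$. After applying this bijection, $\hat x$ is correct for all but $o(n)$ units.

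**Step III. The predictor.** Assign unit $i$ to the class $r$ that maximizes
$$\sum_{l\ne i,j}\big(a_{il}\log q_{r\hat x_l}-\rho\,q_{r\hat x_l}\big),$$
and do the same for unit $j$. Let $\tilde b_{ij}$ be the value of $\beta$ at the two assigned classes. This predictor is label-free and independent of $a_{ij}$. It is unaffected by the bijection in Step II, so we may take that bijection to be the identity.

The links at $i$ are independent of $\hat x$. If $i$ has class $r$, Chernoff's bound shows that it is assigned to $s\ne r$ with conditional probability at most
$$\exp\Big[-\log n\Big\{\sum_k\big((1-z)\lambda_{rk}+z\lambda_{sk}-\lambda_{rk}^{1-z}\lambda_{sk}^z\big)+o(1)\Big\}\Big]$$
for each $z\in[0,1]$. The $o(n)$ misclassified units contribute only to the $o(1)$ term. Hence $\mathbb P(\tilde b_{ij}\ne b_{ij})\le n^{-\gamma+o(1)}$, and
$$R\le Cn^2\rho\,n^{-\gamma+o(1)}=n^{1-\gamma+o(1)}.$$

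**Step IV. Parts 2 and 3.** If $\gamma<1$, apply Theorem 4.2 with $\eta=n^{-(1-\gamma)/2-\epsilon}$. The divergence tends to zero, and so does the total variation distance. A valid confidence set then contains both $\theta$ and $\theta+\eta$ with $\mathbb P$-probability at least $1-2\alpha-o(1)$. If $1<\gamma<\infty$, then $R\to0$, and we take $\eta=1/4$.

Finally, let $\kappa=\infty$. It suffices to consider subsequences along which $e^{\nu_n}$ converges, say to $\omega$. Before forming the predictor, keep each link independently with probability $\kappa'\log n/(ne^{\nu_n})$. Steps II and III apply to the thinned network, with $\kappa'$ in place of $\kappa$ and $q_{rs}/(1+\omega q_{rs})$ in place of $q_{rs}$. For a large constant $\kappa'$, they give $\mathbb P(\tilde b_{ij}\ne b_{ij})\le n^{-3}$. Thus $R\to0$, and Theorem 4.2 completes the proof. ∎
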